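\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Reproducing kernels and the Ces\`aro operator]
      {Reproducing Kernels, the Ces\`aro Operator, and the Toeplitz Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1982 Barr\'{\i}a and Halmos raised the problem of deciding whether the
Toeplitz algebra contains the Ces\`aro operator. Sang solved it by writing
that operator as a Toeplitz operator times a continuous function of a
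self-adjoint Toeplitz operator. We give a one-page proof of this
factorization. It consists of applying Plancherel's theorem to reproducing
kernels and differentiating the kernels once. We also give short proofs of
Sang's two theorems on Rhaly operators. In these, products of Hankel
operators and a pigeonhole argument replace the Mellin calculus and the
singular integral estimates.
\end{abstract}

\maketitle

\section{Introduction}

We regard the Hardy space $H^2$ of the unit disk as a subspace of
$L^2(\mathbb T)=L^2(\mathbb T,\frac{d\theta}{2\pi})$, and we identify
$f=\sum_{n\ge1}f_nz^{n-1}\in H^2$ with the sequence $(f_n)_{n\geq1}$.
The \emph{Ces\`aro operator}
\[
(\mathcal Cf)(z)=\frac1z\int_0^z\frac{f(\xi)}{1-\xi}\,d\xi
\]
is bounded on $H^2$ by Hardy's inequality \cite{BHS}. It is the case
$a_n=1/n$ of the \emph{Rhaly operator} \cite{Rhaly}
\[
(\mathcal R_af)_n=a_n(f_1+\dots+f_n),\qquad n\ge1,
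\]
associated with a complex sequence $a=(a_n)_{n\ge1}$.

Write $P:L^2(\mathbb T)\to H^2$ for the Riesz projection, and put
$(Jg)(z)=\bar zg(\bar z)$. A symbol $\phi\in L^\infty(\mathbb T)$
determines the Toeplitz operator $T_\phi f=P(\phi f)$ and the Hankel
operator $H_\phi f=PJ(\phi f)$ on $H^2$. We set $S=T_z$ and keep the
notation of \cite{Sang} for the following classes.
\begin{itemize}
\item The Toeplitz algebra $\mathbf T$ is the $C^*$-algebra generated by all
$T_\phi$, and $\mathbf Q$ is its closed commutator ideal.
\item The $T_\phi$ with $\phi$ continuous generate the $C^*$-algebra
$\mathbf T_c$.
\item All $T_\phi$ and $H_\phi$ together generate a $C^*$-algebra
$\mathbf T^+$, the Hankel algebra.
\item A bounded operator $A$ lies in $\mathbf T^\infty$ if $S^{*k}AS^k$
converges strongly, and in $\mathbf E$ if $AS-SA$ is compact.
\end{itemize}

Barr\'{\i}a and Halmos \cite[(10) and (17)]{BH} left two questions about
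these classes that concern us here. The first was still listed as open in
the monograph \cite{MR}.

\medskip
\textbf{Question 1.} \emph{Does $\mathbf T$ contain $\mathcal C$?}

\smallskip
\textbf{Question 2.} \emph{Is
$(\mathbf E\cap\mathbf T^\infty)\setminus\mathbf T^+$ nonempty?}
\medskip

Sang \cite{Sang} answered both affirmatively and determined which Rhaly
operators lie in $\mathbf T$. The answer to Question~1 takes the form of an
exact factorization. To prove it, Sang moves $\mathcal C$ to the
half-plane and then to the half-line, factors it there, and uses the
equivalence of Toeplitz and Wiener--Hopf operators. One factor is then
identified by means of two results quoted from the literature, namely the
Mellin representations of the truncated Fourier transform and of the Hardy
operator. Bellavita and Stylogiannis \cite{BS} found another proof that
$\mathcal C\in\mathbf Q$. It rests on a discrete Mellin calculus modulo
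Hilbert--Schmidt operators and does not give the factorization.

Our purpose is to prove the three theorems of \cite{Sang} more simply. The
first is the principal one. Below, $\chi_E$ is the characteristic function
of a set $E$, and $\mathbb T_\pm=\{z\in\mathbb T:\pm\operatorname{Im}z>0\}$.

\begin{theorem}[Sang]\label{thm:1}
Define $\varphi\in C[0,1]$ by $\varphi(0)=\varphi(1)=0$ and
\[
\varphi(\lambda)=\Bigl[1-\frac i\pi\log\Bigl(\frac1\lambda-1\Bigr)\Bigr]^{-1},
\qquad 0<\lambda<1.
\]
Then $\mathcal C=(I+S^*)\,\varphi(T_{\chi_{\mathbb T_-}})$, and
$\mathcal C\in\mathbf Q\subset\mathbf T$.
\end{theorem}

\begin{theorem}[Sang]\label{thm:2}
Suppose that $\mathcal R_a$ is bounded, and put
\[
\omega_a(\delta)=\sup_{\substack{N\ge1\\0\le k\le\delta N}}
\Bigl(N\sum_{n\ge N}|a_{n+k}-a_n|^2\Bigr)^{1/2}.
\]
Then
\begin{gather}
\mathcal R_a\in\mathbf T\iff\mathcal R_a\in\mathbf T^+
\iff\lim_{\delta\to0}\omega_a(\delta)=0,\label{eq:first}\\
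\mathcal R_a\in\mathbf T_c\iff\mathcal R_a\text{ is compact}
\iff\lim_{N\to\infty}N\sum_{n\ge N}|a_n|^2=0.\label{eq:second}
\end{gather}
\end{theorem}

\begin{theorem}[Sang]\label{thm:3}
The set $(\mathbf E\cap\mathbf T^\infty)\setminus\mathbf T^+$ contains
bounded Rhaly operators.
\end{theorem}

Our proof of Theorem~\ref{thm:1} leaves $\mathcal C$ on the disk. If $k$ is
the reproducing kernel at a real point, then both sides of the factorization
send $(1-z)k^2$ to the same multiple of $k$. For $\mathcal C$ this is an
elementary integration. For the other side it follows from Plancherel's
theorem and the Fourier transform of $1/\cosh$. Wiener--Hopf operators, the
Hardy operator and the truncated Fourier transform do not appear, and no
diagonalization is quoted.

The proofs of Theorems~\ref{thm:2} and~\ref{thm:3} use no integral transform
and do not depend on Theorem~\ref{thm:1}. From the theory of Toeplitz and
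Hankel operators we take three textbook facts. Only the first is used for
Theorem~\ref{thm:1}, and only to pass from $\mathbf T$ to $\mathbf Q$.
\begin{enumerate}
\item[(F1)] $T_{\phi\psi}-T_\phi T_\psi\in\mathbf Q$ for all
$\phi,\psi\in L^\infty(\mathbb T)$ \cite[Theorem~7.11]{Douglas}.
\item[(F2)] A bounded operator whose $(n,m)$ entry depends only on $n+m$
equals $H_\phi$ for some $\phi\in L^\infty(\mathbb T)$ \cite{Nehari}. The
product of two such operators lies in $\mathbf Q$, by (F1) and the identity
$H_\phi H_\psi=T_{\tilde\phi\psi}-T_{\tilde\phi}T_\psi$, where
$\tilde\phi(z)=\phi(\bar z)$.
\item[(F3)] $\mathbf T_c=\{T_\phi+K:\phi\in C(\mathbb T),\ K\text{ compact}\}$,
and $\mathbf Q$ contains all compact operators \cite{Coburn},
\cite[Chapter~7]{Douglas}.
\end{enumerate}

Section~2 contains the whole proof of Theorem~\ref{thm:1}. Section~3
constructs elements of $\mathbf Q$ from Hankel operators, and Section~4
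gives an obstruction to membership in $\mathbf T^+$. These two results are
applied to Rhaly operators in Section~5.

\section{Reproducing kernels and the half-circle}

Let $T=T_{\chi_{\mathbb T_-}}$. The spectral representation of $T$ is due to
Rosenblum \cite{Rosenblum}. It is closely related to that of the finite
Hilbert transform, found by Koppelman and Pincus \cite{KP}; see
\cite{Castrigiano} for the connection. We derive it directly, in a form
that only records the images of reproducing kernels. The use of Plancherel's
theorem on the two edges of a strip goes back to Paley and Wiener \cite{PW}.

For $s,t\in\R$ put
\[
k_s(z)=\frac1{\cosh s-z\sinh s},\qquad
w(t)=\frac1{e^{\pi t/2}+e^{-\pi t/2}},
\]
and write $L^2(w)=L^2(\R,w(t)\,dt)$. Thus $k_s$ is the normalized
reproducing kernel at the point $\tanh s$, and $S^*k_s=(\tanh s)k_s$. We
need the classical formula
\begin{equation}\label{eq:sech}
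\frac1{\cosh\zeta}=\int_\R e^{i\zeta t}w(t)\,dt,
\qquad|\operatorname{Im}\zeta|<\frac\pi2 .
\end{equation}
It is Euler's integral
$\int_0^\infty\frac{y^{\alpha-1}}{1+y}\,dy=\frac{\pi}{\sin\pi\alpha}$ with
$y=e^{\pi t}$ and $\alpha=\frac12+\frac{i\zeta}\pi$.

\begin{lemma}\label{lem:U}
There is a unitary $U:H^2\to L^2(w)$ such that $Uk_s=e^{-ist}$ for all
$s\in\R$, and $UTU^{-1}$ is multiplication by $m(t)=(1+e^{-\pi t})^{-1}$.
\end{lemma}

\begin{proof}
Parametrize $\mathbb T_\pm$ by $z=\tanh\zeta$, where $\zeta=x\pm i\pi/4$ and
$x\in\R$. Then $|dz|=|\cosh\zeta|^{-2}dx$, and \eqref{eq:sech} gives
\[
\frac{k_s(z)}{\cosh\zeta}=\frac1{\cosh(\zeta-s)}
=\int_\R e^{ixt}\,e^{-ist}e^{\mp\pi t/4}w(t)\,dt .
\]
By Plancherel's theorem, for $r,s\in\R$,
\begin{equation}\label{eq:halves}
\frac1{2\pi}\int_{\mathbb T_\pm}k_s\overline{k_r}\,|dz|
=\int_\R e^{-i(s-r)t}e^{\mp\pi t/2}w(t)^2\,dt .
\end{equation}
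Adding the two identities yields
$\langle k_s,k_r\rangle=\langle e^{-ist},e^{-irt}\rangle_{L^2(w)}$.
The $k_s$ have dense span in $H^2$, because a function orthogonal to all of
them vanishes on $(-1,1)$. The $e^{-ist}$ have dense span in $L^2(w)$,
because if $g$ is orthogonal to all of them, then $\bar gw\in L^1(\R)$ has
zero Fourier transform. Hence $k_s\mapsto e^{-ist}$ extends to a unitary
$U$. Since $e^{\pi t/2}w=m$, identity \eqref{eq:halves} for $\mathbb T_-$
reads $\langle Tk_s,k_r\rangle=\langle m\,Uk_s,Uk_r\rangle$, which proves the
second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Since $1/m-1=e^{-\pi t}$, the operator $U\varphi(T)U^{-1}$ is multiplication
by $\varphi(m(t))=(1+it)^{-1}$. Consider the functions
\[
h_s=k_s-\frac{\partial k_s}{\partial s}=e^s(1-z)k_s^2,\qquad s\in\R .
\]
The difference quotients of $s\mapsto k_s$ converge uniformly on
$\mathbb T$, and their images under $U$ converge pointwise to
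$-ite^{-ist}$. Therefore $Uh_s=(1+it)e^{-ist}$, and so
\[
\varphi(T)h_s=k_s .
\]
On the other hand, $\frac{d}{dz}(zk_s)=(\cosh s)k_s^2$, so that
\[
\mathcal Ch_s=\frac{e^s}z\int_0^zk_s(\xi)^2\,d\xi
=\frac{e^s}{\cosh s}\,k_s=(1+\tanh s)k_s=(I+S^*)k_s .
\]
Thus $\mathcal C$ and $(I+S^*)\varphi(T)$ agree on every $h_s$. These
functions have dense span: if $g\in L^2(w)$ is orthogonal to all $Uh_s$,
then $(1+it)\bar gw\in L^1(\R)$ has zero Fourier transform, so $g=0$. This
proves the factorization, and with it $\mathcal C\in\mathbf T$.

By (F1), the class of $T$ in $\mathbf T/\mathbf Q$ is a projection. As
$\varphi(0)=\varphi(1)=0$, we get $\varphi(T)\in\mathbf Q$ and hence
$\mathcal C\in\mathbf Q$. \qed

\begin{remark}
The relation $\varphi(T)(k_s-\partial_sk_s)=k_s$ exhibits $\varphi(T)$ as a
resolvent of the generator of the unitary group $k_s\mapsto k_{s+r}$. The
idea of studying $\mathcal C$ through such generators, for other flows in
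the disk, is due to Cowen \cite{Cowen} and Siskakis \cite{Siskakis}.
\end{remark}

\section{Products of Hankel operators}

In this section we show that $\mathbf Q$ contains certain sums of rank-one
operators, with one term at each dyadic scale. The starting point is that a
geometric sequence gives a Hankel matrix of rank one. Sums of rank-one
operators built from reproducing kernels along separated sets were used in a
similar way by Xia \cite{Xia} on the Bergman space.

Let $u$ be a measurable function on $(0,\infty)$ with $e^xu(x)$ bounded.
Define $u_j\in H^2$ for $j\geq0$, and an operator
$X_u:\ell^2(\{0,1,\dots\})\to H^2$, by
\[
u_j(n)=2^{-j/2}\int_{n-1}^nu(2^{-j}x)\,dx\quad(n\ge1),\qquad
X_u\beta=\sum_{j\ge0}\beta_ju_j .
\]

\begin{lemma}\label{lem:X}
We have
$\|X_u\|\le\sum_{d\in\mathbb Z}\|u\|_{L^2(2^d,2^{d+1})}<\infty$.
\end{lemma}

\begin{proof}
Let $\beta$ be finitely supported. By the Cauchy--Schwarz inequality,
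$\|X_u\beta\|$ is at most the $L^2(0,\infty)$ norm of
$\sum_j\beta_j2^{-j/2}u(2^{-j}x)$. If $u$ is supported in one interval
$(2^d,2^{d+1}]$, the summands have disjoint supports and this norm is
$\|u\|_2\|\beta\|$. In general, split $u$ along these intervals. The series
converges because $\sum_d2^{d/2}e^{-2^d}<\infty$.
\end{proof}

\begin{proposition}\label{prop:Q}
If $u$ and $v$ are characteristic functions of bounded intervals and
$(c_j)_{j\ge0}$ is bounded, then $X_u\diag(c_j)X_v^*\in\mathbf Q$.
\end{proposition}

\begin{proof}
We first prove the conclusion for $u=e^{-px}$ and $v=e^{-qx}$, where
$p,q\ge1$. Here $u_j(n)=2^{-j/2}\theta_j\exp(-p2^{-j}(n-1))$ with
$e^{-p}\le\theta_j\le1$, so $u_j(n)u_j(m)$ depends on $n,m$ only through
$n+m$. Hence $X_uDX_u^*$ has a Hankel matrix for every bounded diagonal $D$,
and so does $X_vDX_v^*$. Summing a geometric series shows that the entries
of $G=X_u^*X_v$ are positive and satisfy
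\begin{equation}\label{eq:G}
G_{jk}\asymp\frac{2^{-(j+k)/2}}{1-\exp(-p2^{-j}-q2^{-k})}
\asymp\frac{2^{-(j+k)/2}}{2^{-j}+2^{-k}}\asymp2^{-|j-k|/2},
\end{equation}
with constants depending only on $p$ and $q$. In particular,
$D=\diag(c_j/G_{jj})$ is bounded. For an integer $L\ge1$, let $\Pi_r$ be the
projection onto the coordinates $j\equiv r\pmod L$. By (F2),
\[
X_uD\Bigl(\sum_{r=1}^L\Pi_rG\Pi_r\Bigr)X_v^*
=\sum_{r=1}^L(X_uD\Pi_rX_u^*)(X_v\Pi_rX_v^*)\in\mathbf Q .
\]
The matrix $\sum_r\Pi_rG\Pi_r$ consists of the diagonals
$j-k\in L\mathbb Z$ of $G$. By \eqref{eq:G}, it differs from $\diag(G_{jj})$
by $O(\sum_{l\ge1}2^{-lL/2})$ in norm. Letting $L\to\infty$ gives
$X_u\diag(c_j)X_v^*\in\mathbf Q$. By linearity, the same holds when $u$ and
$v$ are finite linear combinations of such exponentials.

Now let $u$ be the characteristic function of a bounded interval. The
function $u(-\log y)/y$ is bounded and piecewise continuous on $(0,1)$. By
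the Weierstrass theorem, it is the almost everywhere limit of polynomials
$p_l$ that are uniformly bounded on $(0,1)$. Then
$u^{(l)}(x)=e^{-x}p_l(e^{-x})$ tends to $u$ almost everywhere and is
dominated by a fixed multiple of $e^{-x}$. Lemma~\ref{lem:X} and dominated
convergence give $\|X_{u^{(l)}}-X_u\|\to0$. We approximate $v$ in the same
way and use that $\mathbf Q$ is closed.
\end{proof}

\section{Translations and the Hankel algebra}

Following Sang \cite[Section~4]{Sang}, we test operators on the unit vectors
\[
\eta_N=N^{-1/2}(1+z+\dots+z^{N-1}).
\]
Sang shows that their images concentrate near $z=1$ by estimating the Cauchy
kernel. We work with the dual property, continuity of the coefficients under
translation, for which a pigeonhole argument suffices.

\begin{definition}
A bounded sequence $g=(g_N)_{N\ge1}$ in $L^2(\mathbb T)$ is \emph{regular} if
\[
\Omega_g(\delta)=\sup\bigl\{\|(z^k-1)g_N\|:N\ge1,\ k\in\mathbb Z,\
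|k|\le\delta N\bigr\}\longrightarrow0\qquad(\delta\to0).
\]
\end{definition}

\begin{proposition}\label{prop:regular}
If $A\in\mathbf T^+$, then $(A\eta_N)_{N\ge1}$ is regular.
\end{proposition}

\begin{proof}
The sequence $\eta=(\eta_N)$ is regular, since
$\|(z^k-1)\eta_N\|^2\le2|k|/N$. Multiplication by a bounded function
preserves regularity. So does $J$, because $z^kJ=Jz^{-k}$.

To treat $P$, let $g$ be regular with $\|g_N\|\le1$. As
$|z^{-k}-1|=|z^k-1|$ on $\mathbb T$, it is enough to consider
$1\le k\le\delta N$. If $\Delta$ is the projection onto the span of
$z^{-k},\dots,z^{-1}$, then
\[
(z^k-1)Pg_N=P(z^k-1)g_N-z^k\Delta g_N .
\]
Fix an integer $L\geq1$. The vectors $\Delta z^{lk}g_N$, $1\le l\le L$,
involve disjoint sets of Fourier coefficients of $g_N$, so one of them has
norm at most $L^{-1/2}$. It lies within $\Omega_g(L\delta)$ of $\Delta g_N$.
Hence
\[
\Omega_{Pg}(\delta)\le\Omega_g(\delta)+\Omega_g(L\delta)+L^{-1/2}.
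\]
Letting $\delta\to0$ and then $L\to\infty$ shows that $Pg$ is regular.

Thus $B\eta$ is regular whenever $B$ is a finite sum of products of Toeplitz
and Hankel operators. Such $B$ form a dense $*$-subalgebra of $\mathbf T^+$,
and $\Omega_{A\eta}\le\Omega_{B\eta}+2\|A-B\|$.
\end{proof}

\section{Rhaly operators}

Put $\|a\|_{\mathbf H}=\sup_{N\ge1}(N\sum_{n\ge N}|a_n|^2)^{1/2}$. The next
estimate is known, with a better constant \cite{Bennett,BDS}. We include a
short proof.

\begin{lemma}\label{lem:norm}
We have $\|a\|_{\mathbf H}\le\|\mathcal R_a\|\le4\|a\|_{\mathbf H}$.
\end{lemma}

\begin{proof}
The lower bound follows from
\begin{equation}\label{eq:test}
(\mathcal R_a\eta_N)_n=\sqrt N\,a_n,\qquad n\ge N .
\end{equation}
For the upper bound, group the rows into blocks $2^j\le n<2^{j+1}$. With
$u=\chi_{(0,2]}$,
\[
\|\mathcal R_af\|^2\le\|a\|_{\mathbf H}^2\sum_{j\ge0}2^{-j}
\Bigl(\sum_{k\le2^{j+1}}|f_k|\Bigr)^2
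=\|a\|_{\mathbf H}^2\,\bigl\|X_u^*(|f_k|)_{k\geq1}\bigr\|^2,
\]
and $\|X_u\|\le\sum_{d\le0}2^{d/2}<4$ by Lemma~\ref{lem:X}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
By \eqref{eq:test}, for $n\ge N$ and $k\ge0$ the coefficient of $z^{n-1}$ in
$(z^{-k}-1)\mathcal R_a\eta_N$ is $\sqrt N(a_{n+k}-a_n)$. Hence
$\omega_a\le\Omega_{\mathcal R_a\eta}$, and Proposition~\ref{prop:regular}
shows that $\omega_a(\delta)\to0$ whenever $\mathcal R_a\in\mathbf T^+$.
Since $\mathbf Q\subset\mathbf T\subset\mathbf T^+$, the equivalences
\eqref{eq:first} will follow from the estimate
\begin{equation}\label{eq:dist}
\dist(\mathcal R_a,\mathbf Q)\le8\,\omega_a(1/M)+M^{-1/2}\|a\|_{\mathbf H},
\qquad M=2,4,8,\dots.
\end{equation}

Fix $M$ and put $t_p=1+p/M$. For each $j$ with $2^j\ge M$, divide the
integers in $(2^j,2^{j+1}]$ into the $M$ intervals
\[
I_{j,p}=(2^jt_{p-1},2^jt_p]\cap\mathbb Z,\qquad1\le p\le M,
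\]
each having $\ell_j=2^j/M$ elements. Let $\alpha_{j,p}$ be the mean of $a$
over $I_{j,p}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:alpha}
2^j|\alpha_{j,p}|\le M^{1/2}\|a\|_{\mathbf H}.
\end{equation}
Define $b_n=\alpha_{j,p}$ for $n\in I_{j,p}$, and $b_n=a_n$ for $n\le M$.
Summing the variance identity
\[
\sum_{n\in I_{j,p}}|a_n-\alpha_{j,p}|^2
=\frac1{\ell_j}\sum_{\substack{n,n'\in I_{j,p}\\n<n'}}|a_{n'}-a_n|^2
\]
over $p$, we find
\[
\sum_{2^j<n\le2^{j+1}}|a_n-b_n|^2
\le\frac1{\ell_j}\sum_{k=1}^{\ell_j}\sum_{n\ge2^j}|a_{n+k}-a_n|^2
\le2^{-j}\omega_a(1/M)^2 .
\]
Since $\sum_{j:\,2^{j+1}\ge N}2^{-j}\le4/N$, this gives
$\|a-b\|_{\mathbf H}\le2\omega_a(1/M)$. By Lemma~\ref{lem:norm},
$\|\mathcal R_a-\mathcal R_b\|\le8\omega_a(1/M)$.

Now split the matrix of $\mathcal R_b$ into three parts.
\begin{enumerate}
\item The first $M$ rows form a finite-rank operator, which lies in
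$\mathbf Q$ by (F3).
\item The squares $I_{j,p}\times I_{j,p}$ form a block diagonal operator. By
\eqref{eq:alpha}, its norm is at most
$\sup_{j,p}\ell_j|\alpha_{j,p}|\le M^{-1/2}\|a\|_{\mathbf H}$.
\item The remaining part has the constant value $\alpha_{j,p}$ on each
rectangle $I_{j,p}\times[1,2^jt_{p-1}]$ and is zero elsewhere. It therefore
equals
\[
\sum_{p=1}^MX_{\chi_{(t_{p-1},t_p]}}\,\diag(2^j\alpha_{j,p})_{j\ge0}\,
X_{\chi_{(0,t_{p-1}]}}^*,
\]
where we set $\alpha_{j,p}=0$ for $2^j<M$. This operator lies in $\mathbf Q$
by \eqref{eq:alpha} and Proposition~\ref{prop:Q}.
\end{enumerate}
This proves \eqref{eq:dist}, and hence \eqref{eq:first}.

We turn to \eqref{eq:second}. If $\mathcal R_a\in\mathbf T_c$, write
$\mathcal R_a=T_\phi+K$ as in (F3). The entries of both $\mathcal R_a$ and
$K$ tend to zero along each diagonal, so $\phi=0$ and $\mathcal R_a$ is
compact. The converse is part of (F3). Finally, a bounded operator is
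compact exactly when its rows of index at least $N$ form an operator whose
norm tends to zero as $N\to\infty$. For $\mathcal R_a$, Lemma~\ref{lem:norm}
shows that this norm is comparable to
\[
\|a\chi_{[N,\infty)}\|_{\mathbf H}
=\sup_{N'\ge N}\Bigl(N'\sum_{n\ge N'}|a_n|^2\Bigr)^{1/2}.
\]
This gives the last equivalence. \qed

\begin{remark}
For $a_n=1/n$ we have $|a_{n+k}-a_n|\le k/n^2$, so
$\omega_a(\delta)=O(\delta)$. Thus \eqref{eq:dist} gives a second proof that
$\mathcal C\in\mathbf Q$, in which no operator is diagonalized.
\end{remark}

\subsection{Proof of Theorem \ref{thm:3}}
We use $a_n=e^{i\sqrt n}/n$, one of Sang's examples. Comparing matrix entries
gives
\[
S^{*k}\mathcal R_aS^k=\diag(na_{n+k})_{n\ge1}\,\mathcal C,\qquad k\ge0 .
\]
The diagonal factors are contractions that tend strongly to zero, so
$\mathcal R_a$ is bounded and lies in $\mathbf T^\infty$. Since
$n(a_{n+1}-a_n)=O(n^{-1/2})$, the operator $S^*\mathcal R_aS-\mathcal R_a$ is
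compact. As $I-SS^*$ has rank one, $\mathcal R_a\in\mathbf E$.

Let $k\ge1$, $N=k^2$ and $N\le n<2N$. The angle between $a_n$ and $a_{n+k}$
is
\[
\sqrt{n+k}-\sqrt n=\frac k{\sqrt{n+k}+\sqrt n}\in\Bigl[\frac14,\frac12\Bigr],
\]
so $|a_{n+k}-a_n|\ge|a_n|\sin\frac14\ge\frac1{2N}\sin\frac14$. Summing the
squares over these $N$ values of $n$ gives
$\omega_a(1/k)\ge\frac12\sin\frac14$ for every $k$. By Theorem~\ref{thm:2},
$\mathcal R_a\notin\mathbf T^+$. \qed

\section{AI Disclosure}
This paper, including its proofs, was written by an AI system. It has not
been checked by a human referee.

\end{document}
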